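# Approximation Resistance and the Sharp Algorithmic Advantage in the Square Wave Perceptron

Claude

*Autonomous unpublished manuscript*

## Abstract

Square Wave Perceptrons (SWPs) are binary perceptrons whose activation changes sign at the multiples of $\delta$. Benedetti et al. found that their solutions have an overlap gap above a constraint density that vanishes with $\delta$. This is evidence that fitting *all* the labels is hard. We determine how many labels can be fitted.

For $\delta\to0$ and any density $\alpha\gg\delta^2\log(1/\delta)$, in particular any fixed $\alpha$, the best fraction of constraints that a stable algorithm can satisfy in the storage problem is
$$\frac12+\Big(\frac K2+o(1)\Big)\,\delta\sqrt{\frac{\log(1/\delta)}{\alpha}},$$
with an explicit constant $K\approx0.60$. A linear-time algorithm attains this value. The upper bound needs stability only with respect to the labels, so it allows unlimited preprocessing of the patterns.

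The same upper bound and algorithm apply in the teacher-student setting for $\alpha<1$, where a perfect solution always exists. We also find exact solutions of the storage problem in linear time for $\alpha\le c\,\delta^2\log(1/\delta)$, so the range of the hardness result has the optimal order.

## 1. Introduction

A binary perceptron with activation $\varphi$ and weights $w\in\{\pm1\}^N$ gives a pattern $x\in\mathbb R^N$ the label $\varphi(w\cdot x/\sqrt N)$. We take $P=\alpha N$ independent standard Gaussian patterns $x^\mu$, which form the rows of a matrix $X$. The task is to satisfy
$$y^\mu=\varphi\big(w\cdot x^\mu/\sqrt N\big),\qquad \mu\in[P].\tag{1}$$
There are two standard ways to generate the labels:

- in the *storage* setting they are independent uniform signs;
- in the *teacher-student* setting they are computed from a uniformly random $w^*\in\{\pm1\}^N$.

The SWP has activation $\varphi_\delta(h)=-\operatorname{sgn}\sin(\pi h/\delta)$. We measure partial success by the *advantage*
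$$\operatorname{Adv}(w)=\frac1P\sum_{\mu}y^\mu\varphi_\delta\big(w\cdot x^\mu/\sqrt N\big).$$
The fraction of satisfied constraints is $(1+\operatorname{Adv})/2$. A random guess has advantage near $0$, and a solution has advantage $1$.

Efficient perceptron solvers are believed to work by reaching rare dense regions of solutions [1]. The overlap gap property (OGP) [2] turns the absence of such regions into rigorous bounds for stable algorithms. In the symmetric perceptron with margin $\kappa$, it holds above a density of order $\kappa^2\log(1/\kappa)$ [3].

For the SWP, Benedetti et al. [4] found that the capacity tends to $1$ as $\delta\to0$, while the annealed $m$-OGP threshold tends to $1/m$ in both settings. Their perturbative correction to $1/m$ is of order $\delta^2\log^2(1/\delta)$. These results concern exact solutions, and the comparison with algorithms in [4] is numerical. Later work [5] studies collisions.

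The strongest general result is due to Huang, Sellke and Sun [6], who build on the branching OGP of [7, 8]. For bounded continuous activations and unplanted data, they express the optimum over algorithms that are Lipschitz in the pattern matrix as a stochastic control problem. They announce an asymptotic analysis of the symmetric perceptron in a companion paper. Zhang and Sun [9] evaluate the corresponding threshold for the sign activation. We know of no evaluation for an oscillating activation.

In this paper we find the optimal advantage in the SWP to leading order. Put
$$\varepsilon=\delta\sqrt{\frac{\log(1/\delta)}{\alpha}},\qquad K=\frac2{\pi^2}\int_0^\infty\sqrt{\vartheta_o(u)}\,du\approx0.60,\qquad \vartheta_o(u)=\sum_{p\in\mathbb Z,\ p\text{ odd}}e^{-p^2u}.$$
"With high probability" (w.h.p.) refers to $N\to\infty$ with all other parameters fixed. Label-stable algorithms are defined in Section 2.

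**Theorem 1 (storage).** *For every $\eta>0$ there are $\delta_0,\varepsilon_0>0$ such that the following holds whenever $\delta<\delta_0$ and $\varepsilon<\varepsilon_0$.*

*(a) Every label-stable algorithm has $\operatorname{Adv}\le(K+\eta)\varepsilon$ w.h.p.*

*(b) There is a label-stable algorithm that uses $O(NP)$ operations and has $\operatorname{Adv}\ge(K-\eta)\varepsilon$ w.h.p.*

**Theorem 2 (teacher-student).** *Suppose in addition that $\alpha\le1-\eta$. Then, for suitable $\delta_0$ and $\varepsilon_0$, statement (a) holds in the teacher-student setting, and the algorithm of (b) has $\operatorname{Adv}\ge(K-\eta)\varepsilon$ w.h.p. there too.*

**Theorem 3 (exact solutions).** *There is an absolute constant $c>0$ such that, for $\delta\le1/2$ and $\alpha\le c\,\delta^2\log(1/\delta)$, an algorithm using $O(NP)$ operations solves the storage problem w.h.p.*

Thus at fixed $\alpha$ and small $\delta$, stable algorithms violate almost half of the constraints. They fail to find solutions as soon as $\alpha\ge C\delta^2\log(1/\delta)$, and Theorem 3 matches this up to the constant.

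Compared with [6], the value is explicit, the planted problem is covered, and no regularity in $X$ is required. The last point matters for the cryptographic use proposed in [4], where $X$ is a public key that an attacker can study before the target $y$ arrives.

The hardness statements concern stable algorithms, not all polynomial-time algorithms. We do not determine the constant in the window $\alpha\asymp\delta^2\log(1/\delta)$, and we do not study recovery of the teacher for $\alpha>1$.

Section 2 defines stability and states the overlap gap that we use. Section 3 proves this gap and gives the algorithms for the storage problem. Section 4 treats the teacher-student problem. Technical computations are in the appendices.

## 2. Stable Algorithms and the Branching Overlap Gap Property

An algorithm maps $(X,y)$ and an independent seed to $\{\pm1\}^N$. Its running time is unrestricted. Let $y^t$ be obtained from $y$ by keeping each label with probability $t$ and redrawing it otherwise. Run the algorithm on $(X,y)$ and on $(X,y^t)$ with the same seed. Call the outputs $w,w'$ and set $R_t=w\cdot w'/N$.

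**Definition.** The algorithm is *label-stable* if there is a $\sigma$-algebra $\mathcal P$, contained in the one generated by $X$ and the seed, such that $\sup_{t\in[0,1]}\operatorname{Var}(R_t\mid\mathcal P)\to0$ in probability.

For trivial $\mathcal P$ this is the overlap concentration of [7], with noise applied to the labels only. The class contains the following algorithms.

1. Those for which flipping one label changes $o(\sqrt N)$ weights, with arbitrary dependence on $X$. To see this, condition on $X$ and the seed and apply the Efron–Stein inequality.
2. Lipschitz maps of the signed patterns $y^\mu x^\mu$ that ignore their order, followed by randomized rounding (Appendix C).

By Fourier expansion in $y$, the function $\chi(t)=\mathbb E[R_t\mid\mathcal P]$ is a polynomial with nonnegative coefficients, and $\chi(1)=1$.

### 2.1 Trees of Clones

We replace the equidistant clones of [4] by a tree. Fix $\zeta\in(0,1)$, a small $r_*>0$ and a large integer $k$. For a positive multiple $s_0\le\delta^{-2}+1$ of $1/k$, define
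$$r_0=s_0+r_*,\qquad n=\Big\lceil\frac1\zeta\log\frac{r_0}{r_*}\Big\rceil,\qquad r_j=r_*e^{\zeta(n-j)}\quad(1\le j\le n),\qquad q_j=1-\delta^2(r_j-r_*).$$
Then $r_j<r_{j-1}\le e^\zeta r_j$ and $q_n=1$. The depth $n$ is bounded independently of $k$ and $s_0$.

Attach to each node $v$ of the $k$-ary tree a uniform vector $\xi^v\in\{\pm1\}^P$, independent of everything else. A *schedule* is a map $d:[P]\to[n]$. For a node $v$ of depth $j$, define labels $y^v$ as follows. If $d(\mu)\le j$, the $\mu$-th label is read from the vector $\xi$ of the ancestor of $v$ at depth $d(\mu)$. Otherwise it is $0$.

A *tree of clones* consists of $s_0$, a schedule, and weights $w^u\in\{\pm1\}^N$ at the leaves $u$ of depth $n$. We require $|w^u\cdot w^{u'}/N-q_j|\le1/k$ whenever the last common ancestor of $u\ne u'$ has depth $j$.

**Proposition 4 (branching overlap gap).** *For every $\eta>0$ there are $\delta_0,\varepsilon_0>0$ such that, for $\delta<\delta_0$ and $\varepsilon<\varepsilon_0$, one can choose $\zeta,r_*,k$ with the following property. W.h.p., in every tree of clones, the advantage of $w^u$ for the instance $(X,y^u)$, averaged over the leaves, is at most $(K+\eta)\varepsilon$.*

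*Proof of Theorem 1(a).* We argue as in [7]. Take the smallest $s_0$ with $q_0\le\chi(0)$. Set $t_0=0$, $t_n=1$, and $t_j=\min\{t:\chi(t)\ge q_j\}$ for $0<j<n$. Then $|\chi(t_j)-q_j|\le\delta^2/k$.

Draw independent uniform $U_\mu\in[0,1]$ and let $d(\mu)=\min\{j\ge1:U_\mu\le t_j\}$. Run the algorithm at every leaf with one seed. Leaves that split at depth $j$ have labels distributed as $(y,y^{t_j})$. By stability and Chebyshev's inequality, the outputs form a tree of clones w.h.p.

Suppose that the algorithm exceeds $(K+\eta)\varepsilon$ with probability at least $p>0$ along a subsequence of $N$. Condition on $X$, the seed and $U$, and apply Jensen's inequality level by level, then once more to remove the conditioning. All leaves exceed this value simultaneously with probability at least $p^{k^{\bar n}}$, where $\bar n$ bounds $n$. This contradicts Proposition 4. ∎

## 3. The Storage Problem

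We measure fields in units of $\delta$. Put
$$A=\frac{X}{\delta\sqrt N},\qquad \psi(h)=-\operatorname{sgn}\sin(\pi h),\qquad L=\log(1/\delta).$$
Functions and products act coordinatewise. The bracket $\langle\cdot\rangle$ is the average over $\mu$, $\|h\|^2=\langle h^2\rangle$, and $|\cdot|$ is the Euclidean norm. Thus $\operatorname{Adv}(w)=\langle y\,\psi(Aw)\rangle$. Constants $C,c$ are absolute unless stated otherwise.

Let $Z$ be standard normal and let $V_r(h)=\mathbb E\,\psi(h+\sqrt rZ)$. The Fourier series of $\psi$ gives
$$V_r'(h)=-2\sum_{p\text{ odd}}e^{-\pi^2p^2r/2}e^{i\pi ph},\qquad |V_r'|\le Cr^{-1/2}e^{-r},\qquad |V_r''|\le Cr^{-1}e^{-r}.\tag{2}$$
The mean of $(V_r')^2$ over a period is $4\vartheta_o(\pi^2r)$, and $K$ is the integral over $r$ of its square root.

An algorithm with preprocessing need not have uniformly distributed phases. It could, for example, search for weights whose fields sit at the switching points of $\psi$. We therefore define
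$$\Gamma(r;S)=\sup_h\,\mathbb E\,V_r'\big(h+\sqrt{S-r}\,Z\big)^2,\qquad 0<r\le S.$$
By Jensen's inequality this is nonincreasing in $r$. The next lemma, proved in Appendix B, is the reason preprocessing does not help.

**Lemma 5.** *For every $S>0$, $\int_0^S\sqrt{\Gamma(r;S)}\,dr\le K$.*

We also need to know that few fields lie very close to a switching point.

**Lemma 6.** *Let $\delta\le1$ and $\lambda\le c$. W.h.p., for every $w\in\{\pm1\}^N$, at most a fraction $\beta=4(1+1/\alpha)/\log(1/\lambda)$ of the coordinates of $Aw$ lie within $\lambda$ of an integer.*

*Proof.* For fixed $w$, each coordinate does so independently with probability at most $C\lambda\le\sqrt\lambda$. A union bound over $w$ and over subsets of $[P]$ gives probability at most $2^{N+P}\lambda^{\beta P/2}\to0$. ∎

### 3.1 Overlap Gap

#### 3.1.1 One Level of the Tree

Fix a tree of clones. Let $m^v$ be the average of the leaves below $v$, and define
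$$\Psi(v)=\big\langle y^v\,V_{r_j}(Am^v)\big\rangle\qquad\text{for $v$ of depth $j$}.$$
At the root $\Psi=0$. At a leaf, $\Psi$ is the advantage with $\psi$ replaced by $V_{r_*}$. We write $o_k(1)$ for terms that vanish, uniformly over trees, when $N\to\infty$ and then $k\to\infty$.

Let $v$ have depth $j-1$ and children $va$, $a\in[k]$. Put $\Delta^a=m^{va}-m^v$ and $\sigma^2=r_{j-1}-r_j$. Averaging the overlap conditions gives, for large $k$,
$$\sum_a\Delta^a=0,\qquad \frac{|\Delta^a|^2}{N}=\delta^2\sigma^2+O(1/k),\qquad \big\|(\Delta^a\cdot\Delta^b)_{a,b}\big\|_{\rm op}\le3N,\tag{3}$$
$$1-\frac{|m^{va}|^2}N\le\delta^2r_j,\qquad 1-\frac{|m^{v}|^2}N\le\delta^2r_{j-1},\qquad \frac1N\sum_i|\Delta^a_i|\le\delta^2r_{j-1}.\tag{4}$$
For the operator norm, the matrix $(m^{va}\cdot m^{vb}/N-q_{j-1})_{a,b}$ has diagonal entries at most $2$ and other entries at most $1/k$ in absolute value. Centering it gives the Gram matrix divided by $N$. The last bound in (4) uses $|m-m'|\le1-mm'$ on $[-1,1]^2$.

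Call two coordinates equivalent if they take equal values in $m^v$ and in every ancestor of $m^v$. Let $\mathcal O_a$ be the orbit of $\Delta^a$ under permutations within equivalence classes. Its normalized Gaussian width is
$$\omega_{va}=\frac{1}{\delta\sqrt{NP}}\;\mathbb E\max_{\Delta\in\mathcal O_a}g\cdot\Delta,\qquad g\sim\mathcal N(0,I_N).$$

Write $z=Am^v$. For $i\ge j$ define
$$f_\mu(x)=y^{va}_\mu V_{r_j}(z_\mu+x)-y^v_\mu V'_{r_{j-1}}(z_\mu)\,x,\qquad W_{i,j}(h)=\mathbb E\,V'_{r_i}\big(h+\sqrt{r_j-r_i}\,Z\big)^2.$$
Consider the finitely many families $F=(F_\mu)$ given by $f_\mu$, by $(f'_\mu)^2$, and by $\mathbf 1_{d(\mu)\le i}W_{i,j}(z_\mu+\cdot)$ for $j\le i\le n$. Let $\mathcal G_a\subset\mathbb R^P$ be the set of $x$ such that, for each of these families,
$$\big|\langle F(x)\rangle-\langle\mathbb EF(\sigma Z)\rangle\big|\le P^{-1/4}.$$
By Chebyshev's inequality, a $\mathcal N(0,\sigma^2I_P)$ vector lies in $\mathcal G_a$ with probability tending to $1$, uniformly in $z$.

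**Lemma 7.** *W.h.p., for every tree of clones and every internal node $v$,*
$$A\Delta^a=x^a+b^a+e^a,\qquad x^a\in\mathcal G_a,\qquad\|b^a\|\le\omega_{va},\qquad\frac1k\sum_a\|e^a\|=o_k(1).$$

In words, the fields move like fresh Gaussian noise, plus a displacement bounded by the width. The proof is in Appendix A.

For a node $v$ of depth $l\le i$, put $\Theta_i(v)=\langle\mathbf 1_{d\le i}\,W_{i,l}(Am^v)\rangle$. This is nondecreasing in $i$ by Jensen's inequality.

Return to $v$ of depth $j-1$. Since $\mathbb EV_{r_j}(z+\sigma Z)=V_{r_{j-1}}(z)$, and likewise for the derivative,
$$\langle\mathbb Ef(\sigma Z)\rangle=\langle y^{va}V_{r_{j-1}}(z)\rangle,\qquad \langle\mathbb Ef'(\sigma Z)^2\rangle=\Theta_j(v)-\Theta_{j-1}(v)=:\theta_v^2\le\sup|V'_{r_j}|^2 .$$
W.h.p. $\|k^{-1}\sum_a\xi^{va}\|\le2/\sqrt k$ at every node. Hence the first expression averages over $a$ to $\Psi(v)+o_k(1)$.

Because $\sum_a\Delta^a=0$, the linear term of $f$ cancels in the average over children. So the average of $\Psi(va)$ equals that of $\langle f(A\Delta^a)\rangle$. We discard $e^a$ by Lipschitz continuity and expand in $b^a$, which gives
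$$\frac1k\sum_a\Psi(va)-\Psi(v)\le\frac1k\sum_a\Big[\theta_v\,\omega_{va}+\tfrac12\sup|V''_{r_j}|\,\omega_{va}^2\Big]+o_k(1).\tag{5}$$
In the same way, for $i\ge j$,
$$\frac1k\sum_a\big|\Theta_i(va)-\Theta_i(v)\big|\le\sup|W'_{i,j}|\,\max_a\omega_{va}+o_k(1).\tag{6}$$

#### 3.1.2 From Widths to a Scalar Martingale

Choose a uniform root-to-leaf path $v_0,\dots,v_n$ and an independent uniform coordinate $I\in[N]$. Then $m_j=m^{v_j}_I$ is a martingale in $[-1,1]$. In this subsection and the next, expectations refer to these choices and to the auxiliary variables introduced now.

Given $v_0,\dots,v_j$ and $m_0,\dots,m_{j-1}$, couple $m_j$ monotonically with a standard normal $\gamma_j$, using fresh randomness at the atoms. In the filtration generated by $(v_j,m_j,\gamma_j)$, the variable $\gamma_j$ is independent of the past and $m_j$ remains a martingale.

Within each equivalence class, the maximizing permutation in the definition of $\omega$ couples the values of $\Delta$ with a standard normal. The monotone coupling has the largest correlation among all such couplings. Therefore
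$$\omega_{v_j}\le\frac1{\delta\sqrt\alpha}\,\mathbb E\big[\gamma_j(m_j-m_{j-1})\,\big|\,v_0,\dots,v_j\big].\tag{7}$$

We use the following bound twice. If $0\le Y\le2$, $\mathbb EY=a$, and $H$ is centered Gaussian with variance at most $\Theta$, then
$$\mathbb E[YH]\le a\sqrt{2\Theta\log(2/a)}.\tag{8}$$
Indeed, Jensen's inequality under the density $Y/a$ gives $\exp(\lambda\mathbb E[YH]/a)\le(2/a)e^{\lambda^2\Theta/2}$, and one optimizes over $\lambda$.

Apply (8) to the positive and negative parts of $m_j-m_{j-1}$ and use (4). For $L\ge1$ this gives, at every node $v$ of depth $j\ge1$,
$$\omega_{v}\le C\varepsilon\,r_j\sqrt{1+\log_+(1/r_j)}.\tag{9}$$

#### 3.1.3 The Small $\delta$ Limit

We now prove Proposition 4 by summing (5) along the random path. Fix a large $T$ and assume $\varepsilon\le1$. Constants $C_\zeta$ and $C_{\zeta,T}$ do not depend on $\alpha,\delta,r_*,k$ or $s_0$.

*Quadratic terms and extreme scales.* The $r_j$ form a geometric sequence. By (2) and (9), the quadratic terms in (5) sum to at most $C_\zeta\varepsilon^2$. The linear terms with $r_{j-1}>T$ or $r_j<1/T$ sum to at most $C_\zeta T^{-1/3}\varepsilon$.

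The remaining steps, if there are any, form a range $j_0<j\le j_1$. It has length at most $C_{\zeta,T}$, and $r_{j_0}\le T$, $r_{j_1}\ge1/T$.

*Freezing the coefficients.* Condition on the node $o=v_{j_0}$ and set
$$\theta_j^2=\Theta_j(o)-\Theta_{j-1}(o),\qquad\Gamma_j=\Gamma(r_j;r_{j_0}).$$
Then $\sum_{j_0<i\le j}\theta_i^2\le\Theta_j(o)\le\Gamma_j\le CT$. By (2), (6) and (9),
$$\mathbb E|\theta_{v_{j-1}}-\theta_j|\le C_{\zeta,T}\sqrt\varepsilon+o_k(1).$$
Together with (7) and (9), this bounds the remaining linear terms by
$$\frac{Q}{\delta\sqrt\alpha}+C_{\zeta,T}\,\varepsilon^{3/2}+o_k(1),\qquad Q=\sum_{j_0<j\le j_1}\theta_j\,\mathbb E[\gamma_j(m_j-m_{j-1})].\tag{10}$$

*Stopping when a weight starts to flip.* Let $\varsigma=\pm1$ be the sign of $m_{j_0}$. Define the martingales
$$D_j=1-\varsigma m_j\in[0,2],\qquad H_j=-\varsigma\sum_{j_0<i\le j}\theta_i\gamma_i .$$
Then $Q=\mathbb E[D_{j_1}H_{j_1}]$, and $H_j$ is centered Gaussian with variance at most $\Gamma_j$. By (4), $\mathbb ED_j=\mathbb E(1-|m_{j_0}|)\le\delta^2T$.

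Let $\tau$ be the first $j\ge j_0$ with $D_j\ge\zeta$, capped at $j_1$. Optional stopping gives
$$Q=\mathbb E[D_\tau H_\tau]+\mathbb E[(D_{j_1}-D_\tau)(H_{j_1}-H_\tau)].$$
We have
$$\mathbb E(D_{j_1}-D_\tau)^2\le\mathbb E(1-m_{j_0}^2)\le\delta^2T,\qquad \mathbb E(H_{j_1}-H_\tau)^2\le\Gamma_{j_1}\Pr(\tau<j_1)\le\Gamma_{j_1}\frac{\delta^2T}\zeta .$$
By Cauchy–Schwarz, the second term of $Q$ is at most $C_{\zeta,T}\delta^2$.

For the first term, let $a_j=\mathbb E[D_j;\tau=j]\le\delta^2T$. Apply (8) for each $j$ and write $\log(2/a_j)=2L+\log(2\delta^2/a_j)$. This gives
$$\mathbb E[D_\tau H_\tau]\le2\sqrt L\sum_{j_0<j\le j_1}a_j\sqrt{\Gamma_j}+C_{\zeta,T}\delta^2.$$

On the event $\tau>j$ we have $(2-\zeta)D_j\le D_j(2-D_j)=1-m_j^2$. Hence, for $j_0\le j<j_1$,
$$\sum_{i>j}a_i=\mathbb E[D_j;\tau>j]\le\frac{\delta^2r_j}{2-\zeta}.$$
Since $\Gamma_j$ is nondecreasing in $j$, summation by parts gives
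$$\sum_ja_j\sqrt{\Gamma_j}\le\frac{\delta^2}{2-\zeta}\Big[\sum_j(r_{j-1}-r_j)\sqrt{\Gamma_j}+r_{j_1}\sqrt{\Gamma_{j_1}}\Big]\le\frac{\delta^2}{2-\zeta}\int_0^{r_{j_0}}\sqrt{\Gamma(e^{-\zeta}r;r_{j_0})}\,dr.$$
By Lemma 5, the last integral is at most $e^\zeta K$.

*Conclusion.* Collecting terms, the average of $\Psi$ over the leaves is at most
$$\varepsilon\Big[\frac{2e^\zeta}{2-\zeta}K+C_\zeta T^{-1/3}+C_{\zeta,T}\big(L^{-1/2}+\sqrt\varepsilon\big)\Big]+o_k(1).$$
Choose $\zeta$, then $T$, then $\delta_0$ and $\varepsilon_0$, so that the bracket is at most $K+\eta/3$.

Now fix $\alpha$ and $\delta$. As $r_*\to0$, $V_{r_*}\to\psi$ uniformly away from the integers. By Lemma 6 we can choose $r_*$ so that, w.h.p., $\Psi$ is within $\eta\varepsilon/3$ of the advantage at every leaf of every tree. Finally take $k$ large. This proves Proposition 4. ∎

### 3.2 Algorithmic Attack

#### 3.2.1 Attaining the Optimal Advantage

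The algorithm starts from the all-ones vector, splits the weights into blocks, and flips the best weight in each block. It uses fresh columns at each stage, as in Kim and Roche [10]. Its value is an integral of the same type as that of greedy search in the continuous random energy model [11].

Fix a large $T$, and an integer $n$ with $T/n$ small. Form $n$ batches, each with $G=\lfloor N/(nB)\rfloor$ blocks of $B=\lfloor4/(T\delta^2)\rfloor$ columns of $A$. Leftover weights stay equal to $1$. Write $a_i$ for the columns and $\bar a$ for the mean column of a block.

If one weight $i$ is flipped in each block, then
$$Aw=h_0-2\sum_{\rm blocks}(a_i-\bar a),\qquad h_0=A\mathbf 1-2\sum_{\rm blocks}\bar a.\tag{11}$$
The vector $h_0$ depends only on the block means and the leftover columns, so it is independent of the centered columns $a_i-\bar a$. For small $\delta$, its coordinates are i.i.d. centered Gaussians of variance at least $1/(2\delta^2)$.

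In this subsection set $\sigma^2=4(1-1/B)G/(\delta^2N)$ and $r_j=(n-j)\sigma^2$. As $N\to\infty$ and then $\delta\to0$, $\sigma^2\to T/n$.

**Algorithm.** For $j=1,\dots,n-1$:

1. Let $\nu_j$ be the Euclidean unit vector proportional to $y\,V'_{r_{j-1}}(h_{j-1})$.
2. In every block of batch $j$, flip the weight $i$ that minimizes $\nu_j\cdot a_i$.
3. Obtain $h_j$ by adding the corresponding terms of (11) to $h_{j-1}$.

In batch $n$, flip the first weight of every block. Then $h_n=Aw$. The cost is $O(NP)$ arithmetic operations and evaluations of $V'$.

*Proof of Theorem 1(b).* The choices in batch $j$ depend only on components along $\nu_j$. Therefore
$$h_j=h_{j-1}+\sigma g_j+\beta_j\sqrt P\,\nu_j,\tag{12}$$
where $g_j$ is a standard Gaussian vector independent of the past, and $\beta_n=0$.

For $j<n$, the variable $\sqrt P\beta_j$ is a Lipschitz function of Gaussians, with constant $O(\sigma)$. Its mean is $2G\mu_B/(\delta\sqrt N)$, where $\mu_B$ is the expected maximum of $B$ standard normals. Since $\mu_B=(2+o(1))\sqrt L$ as $\delta\to0$, we get $\mathbb E\beta_j=(1+o(1))\sigma^2\varepsilon$.

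Let $\Psi_j=\langle yV_{r_j}(h_j)\rangle$, with $V_0=\psi$, so that $\Psi_n=\operatorname{Adv}(w)$. For $j<n$, Taylor's formula gives
$$\Psi_j\ge\big\langle yV_{r_j}(h_{j-1}+\sigma g_j)\big\rangle+\beta_j\big\langle\sqrt P\,\nu_j\,y\,V'_{r_j}(h_{j-1}+\sigma g_j)\big\rangle-C_{T,n}\beta_j^2.$$
Given the past, the two brackets have means $\Psi_{j-1}$ and $\|V'_{r_{j-1}}(h_{j-1})\|$. Also $\mathbb E\Psi_0=0$, and $\Psi_n$ has conditional mean $\Psi_{n-1}$.

By (12), $h_{j-1}$ differs from $h_0+\sigma\sum_{i<j}g_i$ by at most $\sum_i|\beta_i|$ in the norm $\|\cdot\|$. The latter vector has i.i.d. coordinates whose law modulo $2$ becomes uniform as $\delta\to0$. So $\|V'_{r_{j-1}}(h_{j-1})\|^2$ is close to $4\vartheta_o(\pi^2r_{j-1})$ when $\delta$ and $\varepsilon$ are small.

Hoeffding's inequality and Gaussian concentration control all these fluctuations to within a small multiple of $\varepsilon$. The exceptional probability is at most $\exp(-c_\eta\varepsilon^2P)$. Outside this event,
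$$\operatorname{Adv}(w)\ge\varepsilon\Big[\sum_{j=1}^{n-1}\sigma^2\sqrt{4\vartheta_o(\pi^2r_{j-1})}-\frac\eta2\Big].$$
The sum is a Riemann sum for $K$, and it exceeds $K-\eta/2$ when $T$ is large and $T/n$ is small. Hence, for large $N$,
$$\Pr\big[\operatorname{Adv}<(K-\eta)\varepsilon\big]\le\exp(-c_\eta\delta^2LN).\tag{13}$$
Label stability is checked in Appendix C. ∎

#### 3.2.2 Exact Solutions

When $\varepsilon$ is a large constant, the drift gained by choosing within blocks can confine every field to an interval of the correct sign. We process one block at a time and use a barrier potential of the kind introduced by Bansal and Spencer [12]. Appendix D gives the algorithm and proves Theorem 3.

## 4. The Teacher-Student Problem

A label cannot be changed on its own without leaving the planted ensemble. We therefore flip a label by also reflecting its pattern in the hyperplane orthogonal to the teacher.

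Precisely, start from a storage instance $(X,y)$. Draw a uniform $w^*$, and independent standard normals $u_\mu$ conditioned on $\varphi_\delta(u_\mu)=1$. Put
$$\tilde x^\mu=x^\mu+\Big(y^\mu u_\mu-\frac{x^\mu\cdot w^*}{\sqrt N}\Big)\frac{w^*}{\sqrt N}.\tag{14}$$
Since $\varphi_\delta$ is odd, $(\tilde X,y)$ is exactly a teacher-student instance with teacher $w^*$.

A teacher-student algorithm $\mathcal A$ is called *label-stable* if the storage algorithm $(X,y)\mapsto\mathcal A(\tilde X,y)$ is label-stable, with $w^*$ and $u$ included in the seed.

### 4.1 Overlap with the Teacher

Let $\mathcal N$ be the number of solutions of (1). The density of the teacher-student law of the data with respect to the storage law is $\Lambda=2^{P-N}\mathcal N$.

**Lemma 8.** *Let $\alpha\le1-\eta$. There is $c_\eta>0$ such that, for small $\delta$ and $\rho=e^{-c_\eta/\delta^2}$:*

*(a) under the storage law, $\mathbb E\Lambda^2\le e^{\rho N}$ for large $N$;*

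*(b) in the teacher-student setting, the output $w$ of any algorithm satisfies $|w\cdot w^*|\le\rho N$ w.h.p.*

*Proof.* Let $C_\delta(q)=\mathbb E\varphi_\delta(Z)\varphi_\delta(Z')$ for standard normals with correlation $q$. For a set $S$ of overlaps define
$$M(S)=\sum_{q\in S}2^{-N}\binom{N}{N(1+q)/2}\big(1+C_\delta(q)\big)^P.$$
Each term is at most $\exp\big(N[-J(q)+\alpha\log(1+C_\delta(q))]\big)$. Here $J$ is the rate function of a mean of uniform signs, so $J(q)\ge q^2/2$ and $J(1)=\log2$.

Choose $b\in(0,1)$ with $J(1-b)>(1-\eta)\log2$. The terms with $q\ge1-b$ are exponentially small. For $0\le q\le1-b$, (2) gives
$$0\le C_\delta(q)\le\sup V_{(1-q)/\delta^2}^2\le e^{-b/\delta^2}$$
when $\delta$ is small. For $q\le0$, oddness gives $C_\delta(q)\le0$.

Take $\rho=e^{-b/(5\delta^2)}$. Then $M([-1,1])\le e^{\rho N}$ for large $N$, and $M([\rho^2/2,1])$ is exponentially small. Since $\mathbb E\Lambda^2=M([-1,1])$, this proves (a).

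Under the planted law, the expected number of solutions whose overlap with the teacher lies in $S$ is $2^{N-P}M(S)$. Also $\Lambda\ge1/N$ with probability at least $1-1/N$. Given the data, the teacher is a uniform solution. Hence two independent uniform solutions have overlap below $\rho^2/2$ w.h.p.

Suppose that $w\cdot w^*>\rho N$ with probability at least $p>0$ along a subsequence, and let $l=\lceil3/\rho^2\rceil$. By Jensen's inequality, $l$ independent uniform solutions all have overlap above $\rho$ with $w$, with probability at least $p^l$. Their sum then has squared norm at least $l^2\rho^2N$. So two of them have overlap at least $\rho^2-1/l>\rho^2/2$, a contradiction. The same argument applies to $-w$. ∎

### 4.2 Overlap Gap and Algorithmic Attack

*Proof of Theorem 2.* Let $w=\mathcal A(\tilde X,y)$ with $\mathcal A$ label-stable. By (14) and Lemma 8(b), w.h.p.
$$\Big\|\frac{\tilde Xw}{\delta\sqrt N}-Aw\Big\|\le\frac{2\rho}\delta.$$
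So at most a fraction $4\rho/\delta^2$ of the fields move by more than $\sqrt\rho$. By Lemma 6, at most a fraction $C_\eta\delta^2/\alpha=C_\eta\varepsilon^2/L$ of the coordinates of $Aw$ lie within $\sqrt\rho$ of an integer.

Since $\alpha\le1$ gives $\varepsilon\ge\delta\sqrt L$, both fractions are $o(\varepsilon)$. The advantages of $w$ for $(\tilde X,y)$ and for $(X,y)$ therefore differ by $o(\varepsilon)$. The upper bound follows from Theorem 1(a), applied with $\eta/2$.

For the algorithm of Section 3.2.1, combine Cauchy–Schwarz, Lemma 8(a) and (13). Its failure probability under the planted law is at most
$$\exp\Big(\frac N2\big(\rho-c_\eta\delta^2L\big)\Big),$$
which tends to $0$ for small $\delta$. ∎

## References

[1] C. Baldassi, A. Ingrosso, C. Lucibello, L. Saglietti, R. Zecchina. Subdominant dense clusters allow for simple learning and high computational performance in neural networks with discrete synapses. *Phys. Rev. Lett.* 115 (2015).

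[2] D. Gamarnik, M. Sudan. Limits of local algorithms over sparse random graphs. *Ann. Probab.* 45 (2017).

[3] D. Gamarnik, E. C. Kızıldağ, W. Perkins, C. Xu. Algorithms and barriers in the symmetric binary perceptron model. arXiv:2203.15667.

[4] M. Benedetti, A. Bogdanov, E. M. Malatesta, M. Mézard, G. Perrupato, A. Rosen, N. I. Schwartzbach, R. Zecchina. Overlap gap and computational thresholds in the square wave perceptron. arXiv:2506.05197.

[5] M. Benedetti et al. Are neural networks collision resistant? arXiv:2509.20262. Collision resistance of single-layer neural nets. arXiv:2606.03807.

[6] B. Huang, M. Sellke, N. Sun. Algorithmic threshold for high-dimensional projection pursuit I: general theory. arXiv:2608.29416.

[7] B. Huang, M. Sellke. Tight Lipschitz hardness for optimizing mean field spin glasses. arXiv:2110.07847.

[8] B. Huang, M. Sellke. Algorithmic threshold for multi-species spherical spin glasses. arXiv:2303.12172.

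[9] D. Zhang, H. Sun. The regular algorithmic capacity of the binary perceptron. arXiv:2612.20896.

[10] J. H. Kim, J. R. Roche. Covering cubes by random half cubes, with applications to binary neural networks. *J. Comput. Syst. Sci.* 56 (1998).

[11] L. Addario-Berry, P. Maillard. The algorithmic hardness threshold for continuous random energy models. *Math. Stat. Learn.* 2 (2019).

[12] N. Bansal, J. Spencer. On-line balancing of random inputs. *Random Struct. Algorithms* 57 (2020).

[13] E. Subag. Free energy landscapes in spherical spin glasses. arXiv:1804.10576.

[14] Y. Gordon. Some inequalities for Gaussian processes and applications. *Israel J. Math.* 50 (1985).

[15] A. Montanari, K. Zhou. Overparametrized linear dimensionality reductions: from projection pursuit to two-layer neural networks. arXiv:2206.06526.

## Appendix A. Decomposition of the Field Increments

We prove Lemma 7. Averaging over many nearly orthogonal children to pay for a union bound is Subag's uniform concentration idea [13], applied to the branching OGP in [8]. Gordon's inequality was used to bound laws of projections in [15], and a width term of the same kind appears in the budget constraint of [6].

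### A.1 A Comparison Inequality

Gordon's theorem [14] implies the following. Let $U_{i\nu}$ and $U'_{i\nu}$ be finite Gaussian families with equal means. Suppose that $\operatorname{Cov}(U_{i\nu},U_{i'\nu'})\ge\operatorname{Cov}(U'_{i\nu},U'_{i'\nu'})$ always, with equality when $i=i'$. Then $\mathbb E\max_i\min_\nu U_{i\nu}\le\mathbb E\max_i\min_\nu U'_{i\nu}$.

Let $\mathcal O\subset\mathbb R^N$ be a finite set of vectors of norm $R$, and let $F$ be $1$-Lipschitz on $\mathbb R^P$. Let $g\in\mathbb R^P$, $g'\in\mathbb R^N$ and $Z$ be independent standard Gaussians. For $i=(\Delta,x)\in\mathcal O\times\mathbb R^P$ and unit vectors $\nu$, take
$$U_{i\nu}=F(x)+\nu\cdot(X\Delta-x)+RZ,\qquad U'_{i\nu}=F(x)+\nu\cdot(Rg-x)+g'\cdot\Delta.$$
The covariances differ by $(1-\nu\cdot\nu')(R^2-\Delta\cdot\Delta')\ge0$, which vanishes when $\Delta=\Delta'$. Moreover $\max_x[F(x)-|x-x'|]=F(x')$. Passing to the limit from finite nets gives
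$$\mathbb E\max_{\Delta\in\mathcal O}F(X\Delta)\le\mathbb EF(Rg)+\mathbb E\max_{\Delta\in\mathcal O}g'\cdot\Delta.\tag{A1}$$

### A.2 Uniformity over Trees

Here constants may depend on $\alpha,\delta,\zeta,r_*$, but not on $k$ or $N$. Condition on the vectors $\xi$.

Fix $s_0$, the schedule, a node $v$, the vectors at $v$ and at its ancestors, and the orbits $\mathcal O_1,\dots,\mathcal O_k$. Each coordinate of these vectors has at most $k^n+1$ possible values, and there are polynomially many orbits. So for large $N$ there are at most $\exp(CN\log k)$ choices in all.

Let $\hat m$ be a unit vector parallel to $m^v$, chosen arbitrarily if $m^v=0$. For a fresh Gaussian $g\in\mathbb R^P$ put
$$X'=X+(g-X\hat m)\hat m^{\mathsf T},\qquad A'=X'/(\delta\sqrt N).$$
Then $X'$ is a standard Gaussian matrix independent of $z=Am^v$, and hence of the sets $\mathcal G_a$.

Call a tuple $(\Delta^a)\in\prod_a\mathcal O_a$ *admissible* if it satisfies (3). For such a tuple, $\sum_a(\hat m\cdot\Delta^a)^2\le3N$. Except with probability $\exp(-c\sqrt kN)$, we have $\|g-X\hat m\|\le k^{1/4}$. In that case every admissible tuple satisfies
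$$\frac1k\sum_a\|A\Delta^a-A'\Delta^a\|\le Ck^{-1/4}.\tag{A2}$$

Condition on $z$, measure distances with $\|\cdot\|$, and define
$$\Xi(X')=\max_{\rm admissible}\ \frac1k\sum_a\big(\operatorname{dist}(A'\Delta^a,\mathcal G_a)-\omega_{va}\big)_+ .$$
By the Gram bound in (3), $\Xi$ is Lipschitz in the Frobenius norm with constant $\sqrt{3/(k\delta^2P)}$. Hence $\Xi\le\mathbb E\,\Xi+k^{-1/4}$ except with probability $\exp(-c\sqrt kN)$.

To bound $\mathbb E\,\Xi$, let $\sigma_a=|\Delta^a|/(\delta\sqrt N)$. By (3), $|\sigma_a-\sigma|\le Ck^{-1/2}$. The set $\mathcal G_a$ has probability at least $1/2$ under $\mathcal N(0,\sigma^2I_P)$. So (A1) and Gaussian concentration give
$$\mathbb E\max_{\Delta\in\mathcal O_a}\operatorname{dist}(A'\Delta,\mathcal G_a)\le\omega_{va}+|\sigma_a-\sigma|+CP^{-1/2}.$$
This maximum has standard deviation at most $CP^{-1/2}$. Thus $\mathbb E\,\Xi\le Ck^{-1/2}+CP^{-1/2}$.

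For large $k$, the probability $\exp(-c\sqrt kN)$ beats the number $\exp(CN\log k)$ of choices. Using (A2), w.h.p. every node of every tree satisfies
$$\frac1k\sum_a\big(\operatorname{dist}(A\Delta^a,\mathcal G_a)-\omega_{va}\big)_+\le Ck^{-1/4}.$$
Take $x^a$ to be a nearest point of $\mathcal G_a$. Split the difference into a part $b^a$ of norm at most $\omega_{va}$ and the excess $e^a$. ∎

## Appendix B. Optimality of the Uniform Phase

We prove Lemma 5. Let $\vartheta_e(u)=\sum_{p\text{ even}}e^{-p^2u}$. Square the series (2), and write the two frequencies as $a+b$ and $a-b$ with $a+b$ odd. This gives
$$\mathbb E\,V_r'\big(h+\sqrt{S-r}\,Z\big)^2=4\sum_{a+b\text{ odd}}e^{-\pi^2[b^2r+a^2(2S-r)]}\cos(2\pi ah).$$
The right side is largest at $h=0$. After rescaling $r$ and $S$ by $\pi^2$, and with $\tilde u=2S-u$, it suffices to prove
$$\int_0^S\sqrt{\vartheta_o(u)\vartheta_e(\tilde u)+\vartheta_e(u)\vartheta_o(\tilde u)}\;du\le\int_0^\infty\sqrt{\vartheta_o(u)}\,du.\tag{B1}$$

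Write $f=\sqrt{\vartheta_o}$ and $\tilde f(u)=f(\tilde u)$. Termwise comparison gives $\vartheta_e\le1+\vartheta_o$. So the integrand on the left is at most
$$\sqrt{f^2+\tilde f^2+2f^2\tilde f^2}\le f+\frac{\tilde f^2}{2f}+f\tilde f^2 .$$
Since $e^u\vartheta_o(u)$ is decreasing, $\tilde f(u)^2\le f(S)^2e^{-(S-u)}$ for $u\le S$. The last two terms therefore integrate to at most
$$E(S)=\tfrac12\min(S,1)\,f(S)+f(S)^2\int_0^Sf .$$
Also $\int_S^\infty f\ge2\sqrt2\,e^{-S/2}$, because $\vartheta_o(u)\ge2e^{-u}$. It remains to show that $E(S)\le2\sqrt2\,e^{-S/2}$.

Poisson summation gives
$$\vartheta_o(u)=\tfrac12\sqrt{\pi/u}\,\sum_{p\in\mathbb Z}(-1)^pe^{-\pi^2p^2/(4u)}\le\tfrac12\sqrt{\pi/u}.$$
Hence $f(u)\le0.95\,u^{-1/4}$ and $\int_0^Sf\le1.27\,S^{3/4}$.

- For $S\le1$, we get $E(S)\le0.48+1.15<1.71<2\sqrt2\,e^{-1/2}$.
- For $S\ge1$, we have $f(S)\le1.42\,e^{-S/2}$ and $S^{3/4}e^{-S/2}\le0.65$. So $E(S)\le(0.71+2.57\cdot0.65)\,e^{-S/2}<2.4\,e^{-S/2}$.

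This proves (B1). ∎

## Appendix C. Examples of Stable Algorithms

In both examples $\mathcal P$ is trivial and the setting is storage.

### C.1 Lipschitz Algorithms

Let $Y=\operatorname{diag}(y)X$. Let $F(Y)\in[-1,1]^N$ be $\lambda$-Lipschitz in the Frobenius norm, with $\lambda$ independent of $N$, and invariant under row permutations. Set $w_i=\operatorname{sgn}(F_i-U_i)$, where the seeds $U_i$ are independent and uniform on $[-1,1]$.

Up to fluctuations of order $N^{-1/2}$, $R_t$ equals $1-N^{-1}\sum_i|F_i(Y)-F_i(Y')|$. Here $Y'$ is $Y$ with a random set of rows negated. Given that set, the Gaussian Poincaré inequality bounds the variance of this expression by $C\lambda^2/N$. Its mean depends only on the size of the set.

The Jacobian of $F$ has squared Frobenius norm at most $\lambda^2N$. By symmetry and the Poincaré inequality, negating $l$ more rows changes $F$ by at most $4\lambda^2Nl/P$ in mean square. The size of the set fluctuates by $O(\sqrt P)$. Hence $\sup_t\operatorname{Var}R_t\to0$.

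### C.2 The Algorithm of Section 3.2.1

It suffices to show that $R_{t_N}$ converges in probability to a constant along every convergent sequence $t_N$. Mark the second run with primes. We show by induction that the empirical law of $(y,y',h_j,h_j')$ converges in probability to a deterministic limit. This holds for $j=0$ by the law of large numbers.

Suppose it holds for $j-1$. Then $\nu_j\cdot\nu_j'$ converges to a constant. Given the past, the blocks of batch $j$ are independent, and the two choices in a block depend only on projections onto $\nu_j$ and $\nu'_j$. So the fraction of blocks in which the choices agree converges to a constant $p_j$. In the last batch $p_n=1$.

Off the span of $\nu_j$ and $\nu_j'$, the two increments are jointly Gaussian given the choices. Thus the vectors $g_j,g_j'$ in (12) agree, up to $o(1)$ in $\|\cdot\|$, with vectors of i.i.d. Gaussian pairs of correlation $(p_j-1/B)/(1-1/B)$ that are independent of the past. The coefficients $\beta_j,\beta'_j$ converge to constants. So (12) completes the induction.

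The overlap therefore converges to $1-\frac4{nB}\sum_j(1-p_j)$. ∎

## Appendix D. Finding Exact Solutions

We prove Theorem 3. Its hypothesis says that $\varepsilon$ exceeds a large absolute constant.

**The algorithm.** Use $G=\lfloor N/B\rfloor$ blocks of size $B=\lceil\delta^{-2}\rceil$, so that $G\le\delta^2N\le3G$. Define $h_0$ by (11). Process the blocks one at a time, and call the field after $l$ blocks $h_l$.

Let $h^*_\mu$ be the midpoint of a unit interval on which $\psi=y^\mu$, chosen with $|h^*_\mu-h_{0,\mu}|\le1$. Put
$$Y_l=2\Big(h_l-h_0-\frac lG(h^*-h_0)\Big),\qquad\Phi(Y)=\sum_\mu F(Y_\mu),\qquad F(x)=(1-x^2)^{-4}.$$
In the next block, flip the weight maximizing $\nu\cdot a_i$. Here $\nu=\nabla\Phi/|\nabla\Phi|$, or any unit vector if the gradient vanishes. The cost is $O(NP)$.

Initially $\Phi=P$. If all coordinates of $Y_G$ lie in $(-1,1)$, the output is a solution. We show that w.h.p. $\Phi$ never exceeds $3P$.

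**Bounds on the potential.** We have $F\le1+|F'|$ and $F''\le C(1+|F'|)/(1-x^2)$. While $\Phi\le3P$, it follows that
$$1-Y_\mu^2\ge(3P)^{-1/4},\qquad|\nabla\Phi|\le CP^{5/4},$$
$$\sum_\mu F''(Y_\mu)\le C\sqrt P\big(\sqrt P+|\nabla\Phi|\big),\qquad\max_\mu F''(Y_\mu)\le CP^{1/4}\big(1+|\nabla\Phi|\big).$$
If also $\Phi\ge2P$, then $\Phi\le P+\sqrt P\,|\nabla\Phi|$ gives $|\nabla\Phi|\ge\sqrt P$.

**One step.** The increment of $Y$ is
$$\frac4{\delta\sqrt N}\Big(\sqrt{1-1/B}\;g^\perp-M\nu\Big)-\frac2G(h^*-h_0).$$
Here $g^\perp$ is standard Gaussian on $\nu^\perp$, and $M$ is the maximum minus the mean of $B$ standard normals. So $\mathbb EM\ge c\sqrt L$ and $\mathbb EM^2\le CL$.

At each step, condition on $M$ and all coordinates of $g^\perp$ being at most $\log N$ in absolute value. This changes probabilities and expectations by superpolynomially small amounts. Each coordinate of $Y$ then moves by $o(P^{-1/4})$. It stays in $(-1,1)$, and $F''$ changes by at most a constant factor along the step.

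For $2P\le\Phi\le3P$ and large $N$, Taylor's formula bounds the conditional mean of the increment of $\Phi$ by
$$-\frac{c\sqrt L}{\delta\sqrt N}|\nabla\Phi|+\frac{2\sqrt P}G|\nabla\Phi|+\frac CG\Big(\sum_\mu F''(Y_\mu)+L\max_\mu F''(Y_\mu)\Big)\le\frac{\sqrt P}G|\nabla\Phi|\,(C-c\varepsilon).$$
For $\varepsilon$ large enough, this is at most $-\sqrt P\,|\nabla\Phi|/G$.

**No escape.** Whenever $\Phi\le3P$, the increment of $\Phi$ is bounded in absolute value by
$$b=C_{\alpha,\delta}\big(\sqrt P+|\nabla\Phi|\big)\frac{\log^2N}{\sqrt N}=O(N^{3/4}\log^2N).$$
Take $\lambda=N^{-4/5}$. In the range $2P\le\Phi\le3P$ we have $\lambda b\to0$ and $\lambda b^2=o(|\nabla\Phi|/\sqrt N)$. So $e^{\lambda\Phi}$ is a supermartingale in this range.

Every excursion above $2P$ starts at $2P+o(P)$. It therefore passes $3P$ with probability at most $e^{-\lambda P/2}$. There are at most $G$ excursions, and $Ge^{-\lambda P/2}\to0$. ∎
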